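# Infrared behavior on the sound line: exact spectral edge of two-dimensional interacting bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The infrared propagators of a zero-temperature Bose superfluid are usually identified with those of the relativistic O(2) model. In two dimensions they consist of a Goldstone pole at $\omega=cp$ and a longitudinal continuum diverging as $(\omega-cp)^{-1/2}$. We show that both features are modified, at any coupling and for arbitrarily small $p$, in a window $|\omega-cp|\sim p^3$ which contains the whole Goldstone weight. In this window the three-phonon vertex is marginal and the superfluid is described by the quantum Kadomtsev–Petviashvili Hamiltonian. We write this Hamiltonian as a sum of squares and find its ground state exactly. The spectral functions begin below the sound line, at $cp-\alpha p^3$, with an undamped multiphonon bound state. It carries a fraction $Z=\pi\nu/\cos(\frac{\pi}{2}\sqrt{1-4\nu})$ of the Goldstone weight, where $\nu=1+\gamma/\alpha$ and $\gamma$ is the curvature of the phonon dispersion. We also obtain the exact longitudinal residue, and find from a soft-phonon expansion that the continuum starts with a finite step.

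## I. Introduction

When a continuous symmetry is broken, a longitudinal fluctuation of the order parameter can be built from two Goldstone modes, and the longitudinal susceptibility is singular at low energy [1]. For bosons at zero temperature this mechanism makes the anomalous self-energy vanish [2] and adds a non-analytic term to the propagator of Gavoret and Nozières [3–5]. Dupuis [6] gave a unified treatment of the classical O($N$) model and of interacting bosons. He concluded that below the Ginzburg scale the superfluid behaves as a $(d+1)$-dimensional O(2) model. For $d=2$ and real frequency, the transverse and longitudinal propagators are then

$$
G_{22}\simeq\frac{2n_0mc^2}{\bar n}\frac{1}{c^2p^2-\omega^2},\qquad
G_{11}\simeq\frac{n_0m^2c^2}{8\bar n^2}\frac{1}{\sqrt{c^2p^2-\omega^2}} . \tag{1}
$$

Here $\psi=(\psi_1+i\psi_2)/\sqrt2$ is the boson field, $\langle\psi\rangle=\sqrt{n_0}$, $\bar n$ is the density, $c$ the sound velocity, and $\hbar=1$.

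Equations (1) hold for $p\to0$ at fixed $\omega/cp\neq1$. Their singularities lie on the sound line $\omega=cp$, where much less is known. The golden rule gives a damping of order $p^3$ [7], and approximate spectral functions have been computed with the non-perturbative renormalization group [8,9]. At nonzero temperature, two-dimensional phonons are known to escape perturbation theory [10,11]. The classical Gross–Pitaevskii equation has solitary waves below the sound line, which become Kadomtsev–Petviashvili (KP) lumps at small momentum [12,13]. Kozlowski, Sklyanin and Torrielli [14] quantized the KP equation on a cylinder and verified a Bethe ansatz in its lowest sectors, but did not apply it to superfluids. Exact results for spectral edges exist in one dimension [15]. To our knowledge, the position and weight of the edge have not been determined for a two-dimensional quantum fluid.

In this paper we determine them at arbitrary coupling. Let $cp+\gamma p^3$ be the phonon dispersion, defined precisely in Sec. IV A, and let $u=d\ln c/d\ln\bar n$. We find an undamped line at

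$$
E_p=cp-\alpha p^3,\qquad \sqrt\alpha\,(\alpha+\gamma)=\frac{(1+u)^2}{48\pi m\bar n}\sqrt{\frac c6},\qquad \alpha>0 . \tag{2}
$$

Its residue in $G_{22}$ is that of Eq. (1) multiplied by

$$
Z=\frac{\pi\nu}{\cos\left(\frac\pi2\sqrt{1-4\nu}\right)}<1,\qquad \nu=1+\frac\gamma\alpha>0 , \tag{3}
$$

with the cosine continued to a hyperbolic cosine for $\nu>1/4$. The same line appears in $G_{11}$, with the residue (24).

In Sec. II we derive the Hamiltonian that governs the vicinity of the sound line. This step uses the power counting of the hydrodynamic theory, which also underlies Eq. (1), and is not a mathematical construction of the superfluid. In Sec. III we obtain the ground state of this Hamiltonian rigorously, without using integrability. Section IV gives the spectral functions. Within the effective Hamiltonian, the results of Secs. IV A and IV B are rigorous, while Sec. IV C relies on an expansion in soft phonons.

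## II. Interacting bosons near the sound line

We consider a Galilean invariant two-dimensional superfluid with short-range interactions and finite compressibility, in which the phonon is the only gapless mode. We assume $u\neq-1$ and write the formulas for $1+u>0$. The other sign only requires $b_{\bf q}\to-b_{\bf q}$ below and leads to the same final results.

### A. Hydrodynamic Hamiltonian

At low energy,

$$
H=\int d^2r\left[\frac{n}{2m}(\nabla\theta)^2+U(n)+\cdots\right],\qquad [n({\bf r}),\theta({\bf r}')]=i\delta({\bf r}-{\bf r}') . \tag{4}
$$

$U$ is the exact energy density, so that $U''=mc^2/\bar n$ and $U'''=(2u-1)mc^2/\bar n^2$. The dots denote gradient terms, which give the dispersion $\epsilon_{\bf q}=cq+\gamma q^3$. With $\int_{\bf q}=\int d^2q/(2\pi)^2$, the phonon operators are defined by

$$
\delta n=\int_{\bf q}\sqrt{\frac{\bar nq}{2mc}}\left(b_{\bf q}e^{i{\bf q}\cdot{\bf r}}+{\rm h.c.}\right),\qquad
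\theta=\int_{\bf q}\sqrt{\frac{mc}{2\bar nq}}\left(-ib_{\bf q}e^{i{\bf q}\cdot{\bf r}}+{\rm h.c.}\right). \tag{5}
$$

For phonons moving in the same direction, the flow velocity is $c\,\delta n/\bar n$. The cubic part of the energy density (4) is then $(1+u)mc^2\delta n^3/3\bar n^2$, that is,

$$
H_3=g_3\int_{{\bf q},{\bf q}'}\sqrt{qq'(q+q')}\left(b^\dagger_{\bf q}b^\dagger_{{\bf q}'}b_{{\bf q}+{\bf q}'}+{\rm h.c.}\right),\qquad g_3=(1+u)\sqrt{\frac{c}{8m\bar n}} . \tag{6}
$$

The O(2) model has no such vertex, because it is symmetric under $\theta\to-\theta$.

### B. Breakdown of perturbation theory

We take ${\bf p}=(p,0)$ and measure the distance to the sound line by $\varepsilon=(\omega-cp)/p^3$. At one loop the phonon self-energy is dominated by nearly parallel momenta. Integration over the transverse momentum gives

$$
\Sigma^{(1)}=-\frac{\beta^2p^3}{4}\int_0^1dx\,\frac{[x(1-x)]^{3/2}}{\sqrt{\gamma[1-3x(1-x)]-\varepsilon}},\qquad
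\beta^2=\frac{(1+u)^2\sqrt{2c}}{4\pi m\bar n}, \tag{7}
$$

where we take $\beta>0$. At fixed $\varepsilon$ this is of the same order in $p$ as $\omega-\epsilon_{\bf p}$. Reducing $p$ therefore does not improve perturbation theory.

To identify the terms that must be summed, consider a virtual phonon of momentum $q\lesssim p$ emitted at an angle $\vartheta\gtrsim p$. Powers of $p$ are counted in microscopic units. The squared vertex is of order $p^2q$, the phase space $q^2\vartheta$, and the energy denominator $q\vartheta^2$. The energy shift $p^2q^2/\vartheta$ reaches order $p^3$ only for $q\sim p$ and $\vartheta\sim p$, while finite angles contribute $O(p^4)$. Modes with $q\gg p$ give terms analytic in $({\bf p},\omega)$, which are included in the coefficients of (4).

The relevant modes thus have $0<q_\parallel\sim p$ and $q_\perp\sim p^2$. For them, Eq. (5) gives

$$
\theta\sim p,\qquad \delta n\sim p^2,\qquad \int d^2r\sim p^{-3}. \tag{8}
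$$

Let $P_\parallel$ be the total momentum along $\bf p$. In $H-cP_\parallel$, the terms $(\partial_\perp\theta)^2$, $(\partial_\parallel\delta n)^2$ and $\delta n^3$ all contribute at order $p^3$. Each further factor $\delta n$, or pair of derivatives, costs at least $p^2$. To leading order we obtain

$$
H-cP_\parallel=\int_{q_\parallel>0}\left(\frac{cq_\perp^2}{2q_\parallel}+\gamma q_\parallel^3\right)b^\dagger_{\bf q}b_{\bf q}+H_3 , \tag{9}
$$

with $q$ replaced by $q_\parallel$ in (6). This is the quantum KP Hamiltonian of Ref. [14], on the plane instead of the cylinder. It is ultraviolet finite (Sec. III A), so no logarithms are generated. In dimension $d$ the cubic term scales as $p^{d+1}$. It is marginal for $d=2$ and irrelevant for $d=3$.

### C. Scaling form of the propagators

Set $q_\parallel=px$ and $q_\perp=p^2\sqrt{2/c}\,k$. Then $\int_{\bf q}={\cal N}^2\int dx\,dk/2\pi$ with ${\cal N}^2=p^3\sqrt{2/c}/2\pi$.

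Given a state of momentum $\bf p$, multiply its $\ell$-phonon amplitude by $(-{\cal N})^{\ell-1}\sqrt{x_1\cdots x_\ell}$ and Fourier transform from $k_i$ to $y_i$. This defines a symmetric function $f(\xi)$ of the configuration $\xi=\{(x_i,y_i)\}_{i=1}^\ell$, which depends on the $y_i$ only through $y_{ij}=y_i-y_j$. The norm is $\|f\|^2=\int d\xi\,|f|^2$, where

$$
\int d\xi=\sum_{\ell\ge1}\frac1{\ell!}\int_0^1\prod_{i=1}^\ell\frac{dx_i}{x_i}\;\delta\Big(1-\sum_ix_i\Big)\int dy_2\cdots dy_\ell . \tag{10}
$$

Let $\xi^{i,a}$ be the configuration obtained by splitting phonon $i$ into $(a,y_i)$ and $(b,y_i)$, with $b=x_i-a$. Since $2g_3p^{3/2}{\cal N}=\beta p^3$, the Hamiltonian (9) equals $p^3{\cal H}$, with

$$
\langle f|{\cal H}|f\rangle=K(f)+\gamma\int d\xi\sum_ix_i^3|f|^2-\beta I(f), \tag{11}
$$

$$
K(f)=\int d\xi\sum_i\frac{|\partial_if|^2}{x_i},\qquad
I(f)={\rm Re}\int d\xi\sum_ix_i\int_0^{x_i}da\,f^*(\xi)f(\xi^{i,a}),
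$$

and $\partial_i=\partial/\partial y_i$. The momentum $p$ has dropped out.

Up to gradient terms, the boson field is $\sqrt{n_0(n)}\,e^{i\theta}$, where $n_0(n)$ is the equilibrium condensate density at density $n$. With $w=d\ln n_0/d\ln\bar n$, the leading terms in the counting (8) are

$$
\delta\psi_2=\sqrt{2n_0}\,\theta,\qquad \delta\psi_1=\sqrt{\frac{n_0}2}\left(w\frac{\delta n}{\bar n}-\theta^2\right). \tag{12}
$$

The two terms of $\delta\psi_1$ are both of order $p^2$ and will interfere.

Let $\chi_1$ be the one-phonon state. Define $\chi_2$ by

$$
\langle\chi_2|f\rangle=\int_0^1\frac{da}{a(1-a)}\,f(\xi^{1,a}),
$$

where $\xi$ is the one-phonon configuration. By Eq. (5), $\delta\psi_2$ and $\delta\psi_1$ create from the vacuum states proportional to

$$
\chi_t=\chi_1,\qquad \chi_l=w\chi_1-\lambda\chi_2,\qquad \lambda=\frac{m^2c\beta}{1+u}. \tag{13}
$$

With $g_{ij}(\varepsilon)=\langle\chi_i|({\cal H}-\varepsilon)^{-1}|\chi_j\rangle$, we obtain for $p\to0$ at fixed $\varepsilon$

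$$
G_{22}=\frac{n_0mc}{\bar n\,p^4}\,g_{tt}(\varepsilon),\qquad
G_{11}=\frac{n_0}{4mc\bar n\,p^2}\,g_{ll}(\varepsilon),\qquad
G_{nn}=\frac{\bar n}{2mc\,p^2}\,g_{tt}(\varepsilon), \tag{14}
$$

where $G_{nn}$ is the density response. The normal and anomalous propagators are $\mp G_{22}/2$ to leading order. We denote by $\rho_t$ and $\rho_l$ the spectral measures of $g_{tt}$ and $g_{ll}$.

## III. Exact solution of the collinear theory

For any real $\gamma$ and any $\beta>0$, the equation

$$
h^3+12\gamma h=\beta^2 \tag{15}
$$

has exactly one positive root, because $h^2-\beta^2/h$ increases from $-\infty$ to $\infty$ on $h>0$. We set

$$
\alpha=\frac{h^2}{12},\qquad \nu=\frac{\beta^2}{h^3}=1+\frac\gamma\alpha .
$$

Equation (15) is then the second of Eqs. (2). The same cubic appears in the two-body scattering amplitude of Ref. [14].

### A. The Hamiltonian as a sum of squares

We introduce

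$$
\Phi(\xi)=-\frac h2\sum_{i<j}x_ix_j|y_{ij}| .
$$

The function $e^\Phi$ is McGuire's bound state of attractive one-dimensional bosons [16], generalized to continuous masses $x_i$. As shown in the Appendix,

$$
\sum_i\frac{(\partial_i\Phi)^2}{x_i}=\alpha\Big(1-\sum_ix_i^3\Big),\qquad
\sum_i\frac{\partial_i^2\Phi}{x_i}=-h\sum_{i<j}(x_i+x_j)\,\delta(y_{ij}). \tag{16}
$$

Let $f$ have finite $\|f\|$ and $K(f)$. It then has square-integrable first derivatives in $y$ for almost all $x_i$. Its values at $y_i=y_j$ are therefore defined, and we may integrate by parts:

$$
\begin{aligned}
D(f)&\equiv\int d\xi\sum_i\frac{\partial_i\Phi\,\partial_i|f|^2}{x_i}
=h\int d\xi\sum_{i<j}(x_i+x_j)\,\delta(y_{ij})|f|^2\\
&=\frac h2\int d\xi\sum_i\int_0^{x_i}da\,\frac{x_i^2}{ab}\,|f(\xi^{i,a})|^2 .
\end{aligned} \tag{17}
$$

The last step regards a coincident pair as the result of a splitting [Eq. (A1)].

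The first form of (17), together with (16) and the Cauchy–Schwarz inequality, gives $D\le2\sqrt{\alpha K}\,\|f\|$. The last form, together with $\int_0^{x}ab\,da=x^3/6$ and $\sum_ix_i^3\le1$, gives $|I|\le\sqrt{D/3h}\,\|f\|$. Hence

$$
|I(f)|\le3^{-3/4}K(f)^{1/4}\|f\|^{3/2}. \tag{18}
$$

For every $\delta>0$, the last two terms of (11) are thus bounded by $\delta K+C_\delta\|f\|^2$. By the KLMN theorem [17], Eq. (11) defines a self-adjoint operator, bounded below, with the same form domain as $K$. No cutoff is needed.

Now consider the two non-negative quantities

$$
\begin{aligned}
S_1(f)&=\int d\xi\sum_i\frac{|\partial_if-f\,\partial_i\Phi|^2}{x_i},\\
S_2(f)&=\frac h2\int d\xi\sum_i\int_0^{x_i}da\,\frac{x_i^2}{ab}\left|f(\xi^{i,a})-\frac{\beta ab}{hx_i}f(\xi)\right|^2 .
\end{aligned}
$$

Expanding the squares with (16) and (17), we find

$$
S_1=K-D+\alpha\int d\xi\Big(1-\sum_ix_i^3\Big)|f|^2,\qquad
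S_2=D-\beta I+\frac{\beta^2}{12h}\int d\xi\sum_ix_i^3|f|^2 .
$$

$D$ cancels in the sum, and $\beta^2/12h-\alpha=\gamma$ by (15). Therefore

$$
\langle f|{\cal H}+\alpha|f\rangle=S_1(f)+S_2(f), \tag{19}
$$

and ${\cal H}\ge-\alpha$.

### B. Ground state

The bound is attained if and only if $S_1=S_2=0$. The first condition means $f=C(x_1,\dots,x_\ell)\,e^\Phi$. A splitting does not change $\Phi$, so the second condition means that splitting $x_i$ into $a$ and $b$ multiplies $C$ by $\beta ab/hx_i$. Induction on $\ell$ gives a unique solution up to a constant factor,

$$
\Omega(\xi)=\Big(\frac\beta h\Big)^{\ell-1}x_1\cdots x_\ell\;\exp\Big(-\frac h2\sum_{i<j}x_ix_j|y_{ij}|\Big). \tag{20}
$$

Its one-phonon component is 1. By (16), $K(\Omega)\le\alpha\|\Omega\|^2$, so it only remains to show that $\|\Omega\|$ is finite.

### C. Norm of the ground state

We order the positions $y_1<\dots<y_\ell$, which removes the factor $1/\ell!$ in (10). With $s_k=x_1+\dots+x_k$,

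$$
\sum_{i<j}x_ix_j|y_{ij}|=\sum_{k=1}^{\ell-1}s_k(1-s_k)(y_{k+1}-y_k).
$$

The integral of $\Omega^2$ over the $k$th gap gives $1/[hs_k(1-s_k)]$. Thus $\|\Omega\|^2=\phi(1)$, where

$$
\phi(s)=\sum_{\ell\ge1}\nu^{\ell-1}\int_{0<s_1<\dots<s_{\ell-1}<s}
s_1(s_2-s_1)\cdots(s-s_{\ell-1})\prod_{k=1}^{\ell-1}\frac{ds_k}{s_k(1-s_k)}
$$

and the $\ell=1$ term is $s$. This series is the iterative solution of

$$
\phi(s)=s+\nu\int_0^sdt\,\frac{(s-t)\,\phi(t)}{t(1-t)} . \tag{21}
$$

Each iterate is a power series with non-negative coefficients, so all sums can be rearranged. Write $\phi=\sum_{n\ge1}c_ns^n$ and $T_n=c_1+\dots+c_n$. Then $\phi(t)/[t(1-t)]=\sum_nT_nt^{n-1}$, and (21) gives $c_1=1$ and $c_{n+1}=\nu T_n/[n(n+1)]$. Equivalently,

$$
T_{n+1}=\left[1+\frac{\nu}{n(n+1)}\right]T_n .
$$

By monotone convergence,

$$
\|\Omega\|^2=\prod_{n\ge1}\left[1+\frac{\nu}{n(n+1)}\right]=\frac{\cos\left(\frac\pi2\sqrt{1-4\nu}\right)}{\pi\nu}=\frac1Z . \tag{22}
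$$

For the second equality we used $\cos(\pi z/2)=\prod_{n\ge0}[1-z^2/(2n+1)^2]$ with $z^2=1-4\nu$, and Wallis's product $\prod_{n\ge1}4n(n+1)/(2n+1)^2=\pi/4$.

The norm is finite. Hence $-\alpha$ is the bottom of the spectrum of $\cal H$ and is a non-degenerate eigenvalue, for all $\gamma$ and all $\beta>0$.

The power of $\nu$ in $\phi(1)$ counts the phonons. Their mean number in the bound state is therefore

$$
\langle\ell\rangle=1+\sum_{n\ge1}\frac{\nu}{\nu+n(n+1)} . \tag{23}
$$

## IV. Spectral functions

### A. Transverse and longitudinal residues

From (20), $\langle\chi_1|\Omega\rangle=1$ and $\langle\chi_2|\Omega\rangle=\beta/h$. The weights of $\rho_t$ and $\rho_l$ at $\varepsilon=-\alpha$ are thus $Z$ and $Z(w-\lambda\beta/h)^2$. Using (14) and $\beta^2/h=12(\alpha+\gamma)$, we obtain

$$
\begin{aligned}
\frac1\pi{\rm Im}\,G_{22}&=\frac{n_0mc}{\bar np}\,Z\,\delta(\omega-E_p)+\cdots,\\
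\frac1\pi{\rm Im}\,G_{11}&=\frac{n_0p}{4mc\bar n}\,Z\,(w-\zeta)^2\,\delta(\omega-E_p)+\cdots,\qquad
\zeta=\frac{12m^2c(\alpha+\gamma)}{1+u},
\end{aligned} \tag{24}
$$

where the dots denote weight at $\omega>E_p$.

The state $\chi_1$ is normalized and has mean energy $\gamma$, so that

$$
\int d\rho_t=1,\qquad\int\varepsilon\,d\rho_t=\gamma . \tag{25}
$$

The first relation shows that the window contains the entire Goldstone weight of Eq. (1). The undamped line carries only the fraction $Z$ of this weight, and of the $f$-sum rule, even for $p\to0$.

The second relation identifies $cp+\gamma p^3$ as the centroid of the line, which defines $\gamma$ at any coupling. Equation (3) is thus a relation without free parameters between the centroid, the edge, and the weight at the edge.

### B. Matching with the O(2) model

For the operator $K$ alone, the two-phonon kinetic energy is $-\partial_y^2/[a(1-a)]$. Its resolvent at energy $-s$ and coincident points is $\sqrt{a(1-a)/4s}$. Including a factor 2 for the exchange of the two phonons,

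$$
\langle\chi_2|(K+s)^{-1}|\chi_2\rangle=\int_0^1\frac{da}{\sqrt{s\,a(1-a)}}=\frac\pi{\sqrt s}.
$$

This is finite, so $\chi_2$ is a bounded functional on the form domain and $\rho_l$ is well defined.

By (18), $(1-\delta)K-C_\delta\le{\cal H}\le(1+\delta)K+C_\delta$. Inversion reverses inequalities between positive operators. Letting $s\to\infty$ and then $\delta\to0$, we find

$$
g_{tt}(-s)\sim\frac1s,\qquad g_{ll}(-s)\sim\frac{\pi\lambda^2}{\sqrt s}. \tag{26}
$$

Since $\pi\lambda^2=\sqrt2\,m^3c^{5/2}/4\bar n$ and $c^2p^2-\omega^2\simeq2cp^4s$, Eqs. (14) and (26) reproduce both of Eqs. (1), amplitudes included.

By Karamata's theorem for Stieltjes transforms [18], the second relation in (26) implies that the longitudinal weight below $\varepsilon$ grows as $2\lambda^2\sqrt\varepsilon$. The relativistic inverse square root is therefore the high-frequency tail of the true line shape.

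### C. Threshold of the continuum and anomalous self-energy

We now work to leading order in $\eta=\varepsilon+\alpha\to0^+$. A bound state with reduced momenta $(1-a,-k)$ has energy $-\alpha(1-a)^3+k^2/(1-a)$. The states just above the edge consist of this bound state and a soft phonon $(a,k)$, with

$$
\eta=\frac{k^2}a+3\alpha a,\qquad a,k=O(\eta).
$$

The soft phonon couples to the others through $-\beta a\sum_ix_i$. This is proportional to their conserved momentum and is not renormalized. As a check, the resulting cloud amplitude $\beta a/\eta$ is the Fourier transform of the factor $(\beta a/h)e^{-ha|y|/2}$ in (20).

Each additional soft phonon costs a factor $\int(da/a)\,dk\,(\beta a/\eta)^2=O(\eta)$. Interactions among soft phonons involve energies $O(a^3)\ll\eta$. To leading order, the scattering state is therefore

$$
|a,k\rangle\otimes|\hat\Omega\rangle-\frac{\beta a}{\eta}|\hat\Omega\rangle,\qquad \hat\Omega=\sqrt Z\,\Omega .
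$$

With $R=w-\zeta$ and $r=3\alpha a/\eta$, its overlap with $\chi_l$ is

$$
-\sqrt Z\left(2\lambda+\frac{\beta a}{\eta}R\right)=-\frac{2h\sqrt Z}{\beta}\,(\zeta+2\nu Rr).
$$

The phase space is

$$
\int\frac{da}a\frac{dk}{2\pi}\,\delta\Big(\eta-\frac{k^2}a-3\alpha a\Big)=\frac1{\pi h}\int_0^1\frac{dr}{\sqrt{r(1-r)}} .
$$

For this distribution, the means of $r$ and $r^2$ are $1/2$ and $3/8$. The spectral densities just above the pole are then

$$
\rho_l(-\alpha^+)=\frac{Z}{3\alpha\nu}\left[(\zeta+\nu R)^2+\frac{\nu^2R^2}2\right],\qquad
\rho_t(-\alpha^+)=\frac{Z\nu}{2\alpha}, \tag{27}
$$

where the transverse result follows by setting $R=1$ and $\zeta=0$. In both channels the continuum starts at the pole with a finite step.

The anomalous self-energy is half the difference of the diagonal elements of $G^{-1}$. In the window, $(G^{-1})_{22}=O(p^4)$ is negligible and

$$
\Sigma_{\rm an}=\frac{2mc\bar n\,p^2}{n_0}\left(g_{ll}-\frac{g_{lt}^2}{g_{tt}}\right)^{-1}.
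$$

The bracket does not change when a multiple of $\chi_1$ is added to $\chi_l$, so we may set $R=0$. The pole in $g_{ll}$ then disappears, and the step (27) gives

$$
\Sigma_{\rm an}\simeq\frac{6mc\bar n\,\alpha\nu}{n_0Z\zeta^2}\;\frac{p^2}{\ln[\alpha p^3/(E_p-\omega)]},\qquad\omega\to E_p^- . \tag{28}
$$

This logarithmic zero at $E_p$ replaces the square-root zero at $cp$ that follows from Eq. (1).

### D. Limiting cases

*Concave dispersion.* For $\gamma<0$ and $\beta^2\ll|\gamma|^{3/2}$, Eqs. (15) and (22) give

$$
\alpha\simeq|\gamma|+\frac{\beta^2}{24\sqrt{3|\gamma|}},\qquad Z\simeq1-\frac{\beta^2}{(12|\gamma|)^{3/2}} .
$$

These agree with the value and the derivative of (7) at $\varepsilon=\gamma$. The bound state is a weakly dressed phonon.

*Vanishing curvature.* For $\gamma=0$ there is no small parameter. We have $\nu=1$ and the universal value

$$
Z=\frac{\pi}{\cosh(\sqrt3\,\pi/2)}\simeq0.41 .
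$$

*Dilute gas.* To leading order in $\tilde g=m^2c^2/\bar n\ll1$, we have $u=1/2$, $w=1$ and $\gamma=1/(8m^2c)$. Equations (2), (3) and (23) give

$$
\alpha\simeq\frac{3m^2c^3}{128\pi^2\bar n^2},\qquad
\langle\ell\rangle\simeq\frac{2\pi^2}{\sqrt3\,\tilde g},\qquad
\ln Z\simeq-\frac{4\pi^2}{\sqrt3\,\tilde g}. \tag{29}
$$

The bound state is now the quantized Jones–Roberts solitary wave [12]. This can be checked against Ref. [13], where $m=1/2$, $\bar n=1$, $c=\sqrt2$, and energy and momentum are half of ours. In those units our cubic coefficient is $4\alpha=3\sqrt2/(64\pi^2)$. It equals the classical coefficient $48\sqrt2/{\cal S}_{KP}^2$ evaluated with the action ${\cal S}_{KP}=32\pi$ of the KP lump.

In this limit the pole is exponentially weak, and most of the weight lies in the Beliaev resonance. Equation (7) gives its half width as $\sqrt3\,cp^3/(32\pi\bar n)$, in agreement with Ref. [7]. Moreover $\zeta\to1=w$, so the density and phase contributions to the longitudinal residue cancel at leading order. The same cancellation makes the real part of a gray soliton uniform.

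## V. Conclusion

In two dimensions, the correspondence between interacting bosons and the O(2) model holds away from the sound line but fails on it, however small the momentum. The cause is the three-phonon vertex, which is irrelevant at imaginary frequency and marginal for collinear phonons.

The collinear theory has the exact ground state (20). It fixes the spectral edge (2), the fraction (3) of the Goldstone weight that remains undamped, and the longitudinal residue (24). These results depend only on the equation of state, the condensate density and the curvature $\gamma$, so they also apply to strongly correlated superfluids. They interpolate between a dressed phonon and a classical solitary wave, and the effect is of order one when $\nu$ is of order one.

We have not obtained the continuum in closed form. It is constrained by the sum rules (25), the tail (26) and the threshold values (27).

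## Appendix: Two identities

Differentiating $\Phi$ gives

$$
\partial_i\Phi=-\frac h2\,x_i\sum_{j\neq i}x_j\,{\rm sgn}\,y_{ij},\qquad
\partial_i^2\Phi=-h\,x_i\sum_{j\neq i}x_j\,\delta(y_{ij}).
$$

The second relation yields the second of Eqs. (16). For ordered positions, $\sum_{j\ne i}x_j\,{\rm sgn}\,y_{ij}=s_{i-1}+s_i-1$, with $s_0=0$ and $s_\ell=1$. Moreover,

$$
\int_{s_{i-1}}^{s_i}ds\,(2s-1)^2=x_i(s_{i-1}+s_i-1)^2+\frac{x_i^3}3 .
$$

Summing over $i$ gives $\sum_ix_i(s_{i-1}+s_i-1)^2=(1-\sum_ix_i^3)/3$. Multiplication by $h^2/4=3\alpha$ yields the first of Eqs. (16).

Next let $F\geq0$ be a function of a configuration with a marked pair, symmetric under relabeling. In the sector with $\ell+1$ phonons, the pairs carry the weight $\binom{\ell+1}2/(\ell+1)!=\ell/(2\,\ell!)$. For a pair with fractions $a$ and $b$ and total $x_i=a+b$, the measure is

$$
\frac{da\,db}{ab}=\frac{dx_i}{x_i}\,\frac{x_i\,da}{ab}.
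$$

Therefore

$$
\int d\xi\sum_{i<j}\delta(y_{ij})\,F(\xi;i,j)=\frac12\int d\xi\sum_i\int_0^{x_i}da\,\frac{x_i}{ab}\,F(\xi^{i,a}), \tag{A1}
$$

where the marked pair on the right is the one produced by the splitting. Taking $F=h(x_i+x_j)|f|^2$ gives the last form of Eq. (17).
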